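\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tp}{\tau_{\rm pol}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Phase coexistence sets the polarization time of confined attracting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of confined self-attracting particles indicate that the time they need to polarize grows exponentially with system size. We prove an exponential law and determine its exponent exactly. Under arbitrarily weak noise, every initial profile polarizes on a timescale $e^{\Gamma\ell}$, up to a power of the logarithm of the noise amplitude, and an open set of profiles needs that long. The exponent $\Gamma$ is an explicit function of the mean and coexisting densities and does not depend on the boundary attraction. We also compute the prefactors of the two slow symmetry-breaking modes, and the range of boundary attraction in which large systems polarize.
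\end{abstract}

\maketitle

\paragraph*{Introduction.}
When cells, colloids or organisms that attract each other are held in a finite space, they can form several clusters quickly and gather at one side only much later. In a developing tissue, where a pattern is read out after a limited time, this delay decides which pattern is seen.

Rombouts, Zhao, Aulehla and Erzberger studied the delay with a nonlocal advection-diffusion equation on an interval of length $\ell$ \cite{RZAE}. They found numerically that the polarization time grows exponentially with $\ell$ and attributed this to saddle points, but did not derive the law or its exponent. Exponentially slow transients are known from asymptotic studies of volume-filling chemotaxis \cite{PH,DS}, and have been proved for the Allen--Cahn and Cahn--Hilliard equations \cite{CP,ABF,BX,OR}. The closest rigorous result is a lower bound, with sharp exponent, on the lifetime of Cahn--Hilliard patterns that start near a fixed number of well-separated interfaces \cite{SW}. To bound the entire patterning time from above, one must follow an arbitrary profile through a number of mergers and saddle passages that grows with $\ell$. For the nonconserved Allen--Cahn equation, mergers can be handled with comparison principles \cite{Chen}, which are not available here. We know of no sharp global bound for a mass-conserving model.

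In this Letter, we obtain such a bound for the model of Ref.~\cite{RZAE}. It follows from an inequality between free energy and dissipation that holds on the whole phase space, so individual mergers need not be tracked. We then determine how the boundaries affect the slow modes and the final patterns. Complete proofs are given in the appended Supplemental Material.

\paragraph*{Nonlocal dynamics and phase coexistence.}
For the exponential kernel, Eq.~(5) of Ref.~\cite{RZAE} reads
\begin{equation}
\partial_t\rho=\partial_x\big(\partial_x\rho-m\,\partial_xc\big),\qquad m=2\alpha\rho(1-\rho),\qquad c=K*\rho,\qquad K(x)=\tfrac12e^{-|x|},
\label{eq:model}
\end{equation}
on $(0,\ell)$, with zero flux at both walls. Here $\alpha$ and $\beta$ are the particle-particle and particle-boundary attractions, and in the convolution $\rho$ is extended outside the interval by the constant $b=\beta/\alpha$. A \emph{profile} is a function $0\le\rho\le1$ with a prescribed mean $\rho_0$. We assume throughout the patterning condition
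\begin{equation}
\alpha\rho_0(1-\rho_0)>\tfrac12 .
\label{eq:spinodal}
\end{equation}
The function $R(v)=[1+e^{-\alpha(2v-1)}]^{-1}$ then has three fixed points $\rho_-<\frac12<\rho_+=1-\rho_-$. The coexisting densities $\rho_\pm$ are the zeros of the double-well potential $W(v)=\int_{\rho_-}^v[u-R(u)]\,\ud u\ge0$. We define
\begin{equation}
\Delta=\rho_+-\rho_-,\qquad \phi_+=\frac{\rho_0-\rho_-}{\Delta}=1-\phi_-,\qquad
\kappa=\sqrt{1-2\alpha\rho_+\rho_-},\qquad
\Gamma=\frac{\kappa}{2}\max(\phi_+,\phi_-).
\label{eq:Gamma}
\end{equation}
Thus $\phi_\pm$ are the volume fractions of the two phases, and $\kappa^2=W''(\rho_\pm)$. Unless stated otherwise we take
\begin{equation}
\rho_-<\beta/\alpha<\rho_+ .
\label{eq:window}
\end{equation}

Following Ref.~\cite{RZAE}, a profile is \emph{polarized} if its first cosine coefficient exceeds all higher ones in modulus, and $\tp$ is the time after which the solution stays polarized. Mirror-symmetric solutions never polarize, so a bound for all initial profiles requires some noise. At each time $k=1,2,\dots$ we add the kick
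\begin{equation}
\delta\sum_{n\ge1}n^{-3}\,\xi_{k,n}\cos(n\pi x/\ell),
\label{eq:kick}
\end{equation}
with independent $\xi_{k,n}$ uniform on $[-1,1]$. A kick that would violate $0\le\rho\le1$ is skipped. The amplitude $\delta$ can be arbitrarily small.

\paragraph*{One exponent bounds the polarization time of all initial profiles.}
Large systems have two mirror-symmetric steady states with two interfaces each. The central peak $S_-$ has the dilute phase at both walls, and the state $S_+$ has the dense phase at both walls. Our main result is that, at exponential order, no transient is slower than the escape from these states.

\begin{theorem}\label{thm:time}
There is a constant $C=C(\alpha,\beta,\rho_0)$ such that the following holds for $\ell\ge C$ and $0\le\delta\le e^{-C\ell}$.

(a) If $\delta>0$, then for every initial profile and every integer $k\ge1$,
\begin{equation}
\mathbb P\big(\tp>k\,|\ln\delta|^{C}e^{\Gamma\ell}\big)\le2^{-k}.
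\end{equation}

(b) Every initial profile within $\ell^{-C}$ of $S_\pm$ in the maximum norm has $\tp\ge C^{-1}e^{\kappa\phi_\pm\ell/2}$, for all realizations of the kicks and also for $\delta=0$.
\end{theorem}

In particular, if $C\ell\le|\ln\delta|\le e^{o(\ell)}$, then
\begin{equation}
\lim_{\ell\to\infty}\frac1\ell\ln\ \sup_{\rho(\cdot,0)}\mathbb E\,\tp=\Gamma .
\label{eq:limit}
\end{equation}
For $\delta=e^{-\ell^2}$ the two bounds differ only by a power of $\ell$. The values $\alpha=20$, $\rho_0=0.4$ of Ref.~\cite{RZAE} give $\rho_-\approx e^{-20}$ and $\Gamma\approx0.3$.

In the same range of $\delta$, part (a) bounds the mean and the standard deviation of $\tp$ by $e^{\Gamma\ell+o(\ell)}$ for any ensemble of initial conditions. The mean attains this bound if the ensemble gives probability at least $e^{-o(\ell)}$ to the neighborhood of the slower state in (b). The standard deviation does too if outcomes with $\tp=0$ also have such a probability.

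The exponent has a simple interpretation. A domain of length $d$ shrinks under a force of order $e^{-\kappa d}$, but mass conservation lets it shrink only if another domain of the same phase grows. Among two or more domains of phase $\pm$, the shortest has length at most about $\phi_\pm\ell/2$.

\paragraph*{Boundary interactions set the prefactors and the polarizing range.}
Let $u_\pm\in(\rho_-,\rho_+)$ be the unique solutions of $u_\pm\mp\sqrt{2W(u_\pm)}=b$, and put $Z_-=Z(u_-)$ and $Z_+=Z(1-u_+)$, where
\begin{equation}
Z(u)=(u-\rho_-)\exp\int_{\rho_-}^{u}\left[\frac{\kappa\,(\rho_+-R(v))}{\Delta\sqrt{2W(v)}}-\frac1{v-\rho_-}\right]\ud v .
\label{eq:Z}
\end{equation}

\begin{theorem}\label{thm:walls}
Let $\delta=0$.

(a) As $\ell\to\infty$, the largest growth rate of an antisymmetric perturbation of $S_\pm$ is
\begin{equation}
\omega_\pm=[1+o(1)]\,\frac{4\kappa^3(1-\kappa^2)\,Z(\rho_+)\,Z_\pm}{\Delta^2\,(1-\phi_\pm)\,\ell}\;e^{-\kappa\phi_\pm\ell/2}.
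\label{eq:omega}
\end{equation}

(b) For large $\ell$, every steady state that is not linearly unstable is polarized. If instead $\beta/\alpha\notin[\rho_-,\rho_+]$, then for large $\ell$ every such state is mirror symmetric.
\end{theorem}

The function $Z$ is increasing, and both $u_\pm$ increase with $\beta$. Stronger boundary attraction therefore speeds up the escape from $S_-$ and slows down the escape from $S_+$. This competition offers an explanation for the fast polarization at neutral boundaries, $\beta=\alpha\rho_0$, reported in Ref.~\cite{RZAE}. For $\rho_0=\frac12$, neutral boundaries maximize the smaller of the two asymptotic rates. For $\rho_0<\frac12$ and large $\ell$ they do not, because the slower rate is then $\omega_-$, which increases across the whole range \eqref{eq:window}.

By part (b), large systems polarize in the range \eqref{eq:window}. Its endpoints are the wetting thresholds that Sullivan found for a single wall \cite{Sullivan}. The range $0<\beta<\alpha$ observed in Ref.~\cite{RZAE} is its limit for strong attraction.

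\paragraph*{The free-energy landscape controls all transients.}
Equation~\eqref{eq:model} is a gradient flow \cite{GL}. Let $f(\rho)=\frac1{2\alpha}[\rho\ln\rho+(1-\rho)\ln(1-\rho)]+\frac12\rho(1-\rho)+\text{const}$, normalized by $\min f=0$, and set
\begin{equation}
F=\int_0^\ell\Big[f(\rho)+\tfrac12(c-\rho)^2+\tfrac12c'^2\Big]\ud x+\tfrac12\sum_{x=0,\ell}(c-b)^2,\qquad \mu=R^{-1}(\rho)-c .
\label{eq:F}
\end{equation}
Then $\partial_t\rho=(m\mu')'$, and $\dot F=-\D$ with dissipation $\D=\int m\mu'^2$. For a perturbation $w$ of zero mean, extended by zero, write $\tilde w(x)=\int_0^xw$ and
\begin{equation}
H[w]=\int\frac{w^2}{m}-\int w\,K*w,\qquad \|w\|_m^2=\int\frac{\tilde w^2}{m},\qquad \Lambda=\sup_w\frac{-H[w]}{\|w\|_m^2}.
\end{equation}
At a steady state, $\Lambda$ is the largest linear growth rate.

\begin{proposition}\label{prop}
There are constants $F_*,\eta_0>0$ and, for each large $\ell$, a set $\mathcal C$ of $O(\ell)$ energies such that every smooth profile with $0<\rho<1$ has the following properties.

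(i) If $F\le F_*+\eta_0$, the profile is polarized. If $|F-F_*|\le\eta_0$, then $\D>\ell^{-10}$.

(ii) If $F\ge F_*$ and $\D\le e^{-3\Gamma\ell}$, then $\Lambda\ge\ell^{-4}e^{-\Gamma\ell}$.

(iii) Either $\D\le\ell^{-10}$ and $\Lambda\ge\ell^{-7}$, or
\begin{equation}
\dist(F,\mathcal C)\le\ell^{12}e^{\Gamma\ell}\,\D .
\label{eq:Loj}
\end{equation}
\end{proposition}

Inequality \eqref{eq:Loj} forces the energy to approach each level in $\mathcal C$, and then to leave it, at a rate of at least $\ell^{-12}e^{-\Gamma\ell}$. The kicks are needed only to cross these levels and to leave the strongly unstable profiles in (iii). For that step we adapt the coupling argument of Jin \emph{et al.}\ for perturbed gradient descent \cite{Jin}. Used alone, their argument would give a large multiple of $\Gamma$. The exact exponent comes from \eqref{eq:Loj}.

\paragraph*{Conclusions.}
The longest polarization time of confined attracting particles has an exponent that is fixed by bulk coexistence. The boundaries decide whether the system polarizes, and they set the prefactors of the slow modes. These results concern large $\ell$ at fixed $\alpha$, and we have not compared them with simulations or experiments at moderate size. For the particular random ensemble simulated in Ref.~\cite{RZAE}, we have proved the upper bound in the presence of kicks, but not that it is attained. It also remains open whether random initial data alone can replace the kicks.

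\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

The constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\alpha,\beta,\rho_0$. The length $\ell$ is large, and $o(1)$ refers to $\ell\to\infty$, uniformly over the profiles considered. The letter $\sigma\in\{+,-\}$ labels a phase.

\subsection*{S1. Free energy and wall layers}

The field $c$ solves $c-c''=\rho$ with $c'(0)=c(0)-b$ and $c'(\ell)=b-c(\ell)$. It therefore minimizes the expression \eqref{eq:F} at fixed $\rho$, which gives $\delta F/\delta\rho=\mu$. We have $|c|,|c'|\lesssim1$ and $0\le F\lesssim\ell$. The same minimization gives
\begin{equation}
H[w]=\min_\chi\Big\{\int\frac{(w-m\chi)^2}{m}+Q[\chi]\Big\},\qquad
Q[\chi]=\int\big[\chi'^2+(1-m)\chi^2\big]+\chi(0)^2+\chi(\ell)^2,
\label{s:HQ}
\end{equation}
with minimizer $\chi=K*w$. Note that $R'=m(R)$ and $W''=1-R'$.

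The function $\rho\mapsto f(\rho)+\frac12(v-\rho)^2$ is convex, with minimum $W(v)$ at $\rho=R(v)$. Write it as $W(v)+B(\rho,v)$, so that $B\ge0$. For any constant $\nu$, put $v=c+\nu$ and $U(v)=W(v)-\nu v$. Expanding the square gives
\begin{equation}
F=J(v,\nu)+\int B(\rho,v),\qquad
J(v,\nu)=\int\big[\tfrac12v'^2+U(v)\big]+\tfrac12\sum_{x=0,\ell}(v-\nu-b)^2+\ell\big(\nu\rho_0+\tfrac12\nu^2\big).
\label{s:J}
\end{equation}
Integrating $c-c''=\rho$ shows that the mass constraint is equivalent to $\partial_\nu J(v,\nu)=0$.

On $(\rho_-,\rho_+)$ we have
\begin{equation}
|W'|<\sqrt{2W}.
\label{s:slope}
\end{equation}
Indeed, $2W-W'^2$ vanishes at $\rho_\pm$, and its derivative $2W'R'$ has the sign of $W'$. Hence $u\mp\sqrt{2W(u)}$ has positive derivative there. The roots $u_\pm$ are thus unique, simple and increasing in $b$, and $u_-<b<u_+$.

The bounded solutions of $v''=W'(v)$ with $v'^2=2W(v)$ on the line are the constants $\rho_\pm$ and the monotone \emph{kinks} between them. On the half-line with $v'(0)=v(0)-b$, they are the two \emph{wall layers}, which run monotonically from $u_\sigma$ to $\rho_\sigma$. A kink crosses the value $b$ once, and a wall layer never does.

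Let $\Psi(u)=\int_b^u\sqrt{2W}$. The energies of a kink and of a wall layer are
\[
\gamma=\Psi(\rho_+)-\Psi(\rho_-),\qquad \gamma_\sigma=\min_u\big\{\tfrac12(u-b)^2+|\Psi(\rho_\sigma)-\Psi(u)|\big\},
\]
and the minimum is attained at $u_\sigma$. Testing it with $u_{-\sigma}$ gives $\gamma_\sigma<\gamma_{-\sigma}+\gamma$. Therefore
\[
F_1=\gamma+\gamma_++\gamma_-\ <\ F_2=2\gamma+2\min(\gamma_+,\gamma_-).
\]
We set $F_*=(F_1+F_2)/2$ and $\eta_0=(F_2-F_1)/4$.

\begin{lemma}\label{l:low}
A profile with $F\le F_*+\eta_0$ is polarized.
\end{lemma}
\begin{proof}
We use Modica's bound $\frac12c'^2+W(c)\ge|\Psi(c)'|$ \cite{Modica} in \eqref{s:J} with $\nu=0$. If $c$ comes within $\eta$ of $\rho_\sigma,\rho_{-\sigma},\rho_\sigma$ in this order, then $F\ge F_2-O(\eta)$. For a small fixed $\eta$, the points where $|c-\rho_+|<\eta$ therefore all lie on one side of those where $|c-\rho_-|<\eta$. Since $\int W(c)$ and $\int(c-\rho)^2$ are bounded, $\rho$ is within $O(1)$ in $L^2$ of a single step between $\rho_-$ and $\rho_+$. The mass constraint fixes the dense fraction of the step up to $O(\ell^{-1/2})$. The $n$th cosine coefficient thus has modulus $2\Delta|\sin(n\pi\phi_+)|/(n\pi)+O(\ell^{-1/2})$, uniformly in $n$, and this is largest for $n=1$.
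\end{proof}

\subsection*{S2. Nearly steady profiles}

Call a smooth profile with $0<\rho<1$ \emph{nearly steady} if $\D\le\ell^{-10}$, and put $\varepsilon=\ell^{3/2}\sqrt\D\le\ell^{-7/2}$. Since $|(\ln R')'|\le2\alpha$, we have $R'(\mu)\lesssim R'(\mu+c)=m$. So $R(\mu)$ varies by at most $C\sqrt{\ell\D}$ over the interval. At a point where $\rho=\rho_0$, $\mu$ is bounded. It follows that $\mu$ is bounded everywhere, that $m\asymp1$, and that $\mu$ varies by $O(\varepsilon/\ell)$.

Choose $\nu=\mu(0)$. Then $v=c+\nu$ satisfies
\begin{equation}
v''=U'(v)+r,\qquad r=R(v)-\rho=O(\varepsilon/\ell),\qquad U(v)-\tfrac12v'^2=p+O(\varepsilon),
\label{s:ode}
\end{equation}
where the constant $p$ is the value of $U(v)-\frac12v'^2$ at $x=0$.

\begin{lemma}\label{l:dich}
For any real $b$ there are numbers $\eta_\ell\to0$ such that every nearly steady profile satisfies either $|\nu|+|p|\le\eta_\ell$, or both $\Lambda\ge1/\ell$ and $F\ge1/\eta_\ell$.
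\end{lemma}
\begin{proof}
Take a sequence with $\ell\to\infty$ along which $(\nu,p)$ has a nonzero limit. It suffices to find a subsequence with $\liminf\Lambda>0$ and $F\to\infty$. Along a subsequence, the distribution of $(v(x),v'(x))$ for uniformly chosen $x$ converges to an invariant measure of the planar flow $v''=U'(v)$ on the level $p$. The orbit through any point of its support is a local limit of translates of $v$. By Poincar\'e recurrence, the measure is carried by equilibria and periodic orbits.

Suppose that it is carried by equilibria with $W''\ge0$. Their densities $R(v)$ violate \eqref{eq:spinodal} but average to $\rho_0$. There are thus two of them, $q_-<\frac12<q_+$, with $U(q_-)=U(q_+)=p$. The difference $U(q_+)-U(q_-)$ vanishes at $\nu=0$ and has $\nu$-derivative $q_--q_+<0$. This forces $\nu=p=0$, which was excluded.

The support therefore contains an equilibrium with $W''<0$ or a nonconstant periodic orbit. In both cases $-\partial_x^2+W''(v)$ has negative spectrum on the line; for the periodic orbit this holds because it annihilates the sign-changing function $v'$. By periodicity, $Q$ is negative on two fixed test functions with disjoint compact supports. Some combination $\chi$ of them has $\int m\chi=0$, and \eqref{s:HQ} with $w=m\chi$ gives $\liminf\Lambda>0$. Finally, $\frac12c'^2+W(c)$ has positive average along the limiting orbit, so $F\to\infty$.
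\end{proof}

Assume now the first alternative and \eqref{eq:window}. All local limits of $v$ are then wells, kinks or wall layers. The $N$ points where $v=b$, which we call \emph{interfaces}, cut the interval into \emph{domains} of lengths $d_0,\dots,d_N$ and alternating phases $\sigma_j=\operatorname{sign}(v-b)$. All $d_j$ tend to infinity. On each domain, $v$ is uniformly close to a half-kink or wall layer near the ends, and to $\rho_{\sigma_j}$ in between.

\subsection*{S3. Reduction to domain lengths}

We compare $v$ on each domain with an exact solution, as in Ref.~\cite{CP}, keeping $\nu$ as a parameter. For small $\nu$, let $q_\sigma(\nu)$ be the local minimum point of $U$ near $\rho_\sigma$, and let $U_\sigma(\nu)=U(q_\sigma)$. Then $\partial_\nu U_\sigma=-q_\sigma$.

For small $h>0$, let $V$ be the solution of $V''=U'(V)$ with $U(V)-\frac12V'^2=U_\sigma+h$ that turns once, near $q_\sigma$. At an interface it ends with $V=b$. At a wall it ends near $u_\sigma$, with inward derivative $V-\nu-b$. By \eqref{s:slope} the end value is analytic in $(h,\nu)$. Near the well, use the coordinate $y$ defined by $U-U_\sigma=y^2/2$, in which $|\ud x|=|\ud V/\ud y|\,|\ud y|/\sqrt{y^2-2h}$. Integrating the power series of $\ud V/\ud y$ term by term gives the length
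\[
d=A_1(h,\nu)\ln(1/h)+A_0(h,\nu),\qquad A_1(0,\nu)=W''(q_\sigma)^{-1/2},
\]
with $A_0,A_1$ analytic near $(0,0)$. Inverting this relation, for $d\to\infty$ and $\nu\to0$ we obtain
\begin{equation}
h\asymp e^{-[\kappa+O(\nu)]d},\qquad \partial_dh=-[\kappa+o(1)]h,\qquad |\partial_\nu h|\lesssim d\,h,\qquad|\partial^2_\nu h|\lesssim d^2h .
\label{s:h}
\end{equation}

The action $\int[\frac12V'^2+U(V)]$, including the wall term if there is one, has $d$-derivative $U_\sigma+h$ by the Hamilton--Jacobi relation. Let $V$ now denote the continuous function made of pieces of lengths $\mathbf d=(d_0,\dots,d_N)$. Then
\begin{equation}
\Phi(\mathbf d,\nu):=J(V,\nu)=\sum_j\Big[U_{\sigma_j}(\nu)\,d_j+g_j(\nu)-\int_{d_j}^\infty h_j(s,\nu)\,\ud s\Big]+\ell\big(\nu\rho_0+\tfrac12\nu^2\big).
\label{s:Phi}
\end{equation}
The $C^2$ functions $g_j$ and $h_j$ depend only on the phase of domain $j$ and on whether it touches a wall. Letting all lengths tend to infinity at $\nu=0$ gives $\sum_jg_j(0)=N\gamma+\gamma_{\sigma_0}+\gamma_{\sigma_N}$. If $\ell_\sigma$ is the total length of phase $\sigma$, then
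\begin{equation}
\partial_\nu\Phi=\ell(\rho_0+\nu)-q_+\ell_+-q_-\ell_-+\sum_j\Big[g_j'(\nu)-\int_{d_j}^\infty\partial_\nu h_j\,\ud s\Big],\qquad \partial_\nu^2\Phi=O(\ell).
\label{s:mass}
\end{equation}

The second variation of $J$ at $V$ is uniformly coercive in $H^1$ on functions $\chi$ that vanish at the interfaces. To see this, consider a limiting half-kink or wall layer $V_\infty$ on the half-line. Since $V_\infty'$ has no zero, the second variation equals
\[
\int_0^\infty V_\infty'^2\,\big[(\chi/V_\infty')'\big]^2+\big[1-V_\infty''(0)/V_\infty'(0)\big]\chi(0)^2 .
\]
This is positive for $\chi\ne0$, by $\chi(0)=0$ at an interface and by \eqref{s:slope} at a wall. The essential spectrum starts at $\kappa^2$, so the form is coercive. A slowly varying partition of unity carries the bound over to each long domain.

Put $z=v-V$. If $z$ vanishes at the interfaces and is uniformly small, coercivity gives the first relation in
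\begin{equation}
J(v,\nu)-\Phi\asymp\|z\|_{H^1}^2,\qquad |\partial_\nu\Phi|\lesssim\sqrt\ell\,\|z\|_{H^1}.
\label{s:z}
\end{equation}
For the second, each piece of $V$ is a critical point of its action, so $\partial_\nu\Phi=\partial_\nu J(V,\nu)$. Since $\partial_\nu J(v,\nu)=0$, this equals $\int z+z(0)+z(\ell)$.

For a nearly steady profile, subtracting the equations for $v$ and $V$ and using coercivity gives $\|z\|_{H^2}\lesssim\|r\|_2$ on each domain. On the whole interval $\|r\|_2\lesssim\varepsilon/\sqrt\ell$ and $\int B\lesssim\|r\|_2^2$. Comparing the first integrals of $v$ and $V$ at the interfaces, we conclude that
\begin{equation}
F=\Phi+O(\varepsilon^2),\qquad \partial_\nu\Phi=O(\varepsilon),\qquad h_j(d_j,\nu)=a_{\sigma_j}+O(\varepsilon),\qquad a_\sigma:=p-U_\sigma(\nu).
\label{s:red}
\end{equation}
The mass constraint excludes $N=0$. By \eqref{s:mass},
\begin{equation}
\ell_\sigma=\phi_\sigma\ell+O(N+\ell|\nu|)=\phi_\sigma\ell+o(\ell).
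\label{s:lever}
\end{equation}

\subsection*{S4. Proof of Proposition~\ref{prop}}

The next lemma is a quantitative form of the classical argument that nonmonotone states are unstable \cite{CGS}.

\begin{lemma}\label{l:unst}
If phase $\sigma$ has at least two domains and $a_\sigma\ge C\varepsilon$, then $\Lambda\gtrsim a_\sigma\ell^{-3}$.
\end{lemma}
\begin{proof}
The function $\psi=v'$ has a zero in each domain, far from its ends. Take zeros $y_1<y_2<y_3$ in consecutive domains of phases $\sigma,-\sigma,\sigma$. At $y_1$ and $y_3$, \eqref{s:ode} gives $U(v)-U_\sigma\asymp a_\sigma$, and hence $\psi'^2\asymp a_\sigma$. Let $\Theta(x)=\max(0,1-|x|)$ and
\[
\chi_1=\psi\,\mathbf 1_{[y_1,y_2]}+\theta\,\psi'(y_1)\,\Theta(\cdot-y_1),\qquad
\chi_3=\psi\,\mathbf 1_{[y_2,y_3]}-\theta\,\psi'(y_3)\,\Theta(\cdot-y_3).
\]
Since $-\psi''+(1-m)\psi=m\mu'$, integration by parts gives $Q[\chi_i]=-[2\theta-O(\theta^2)]\psi'(y_i)^2+O(\varepsilon)$. For a small fixed $\theta$ this is at most $-a_\sigma/C$. The two supports meet only at $y_2$, so there is no cross term. Choose a combination $\chi$ with coefficient vector of unit length and $\int m\chi=0$. Then $H[m\chi]\le-a_\sigma/C$ by \eqref{s:HQ}, while $\|m\chi\|_m^2\lesssim\ell^3$.
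\end{proof}

Suppose that some $h_j$ exceeds $\ell^{-3}$. By \eqref{s:red} and \eqref{s:h}, all domains of that phase have length $O(\ln\ell)$. By \eqref{s:lever} their number is $\gtrsim\ell/\ln\ell$. Hence $F\to\infty$, and Lemma~\ref{l:unst} gives $\Lambda\gtrsim\ell^{-6}$. Together with Lemma~\ref{l:dich}, this divides the nearly steady profiles into two kinds:
\begin{itemize}
\item \emph{slow} profiles, which have the domain structure above with all $h_j\le\ell^{-3}$;
\item the remaining \emph{fast} profiles, which have $\Lambda\ge\ell^{-7}$ and $F\to\infty$.
\end{itemize}

The quantity $a_--a_+=U_+(\nu)-U_-(\nu)$ vanishes at $\nu=0$ and has derivative $-\Delta+o(1)$. A slow profile therefore has $\nu=O(\ell^{-3})$ and $h_j\asymp e^{-\kappa d_j}$, and \eqref{s:Phi} gives
\begin{equation}
F=N\gamma+\gamma_{\sigma_0}+\gamma_{\sigma_N}+o(1).
\label{s:quant}
\end{equation}
This is $F_1+o(1)$ for $N=1$, and at least $F_2-o(1)$ for $N\ge2$. With Lemma~\ref{l:low}, part (i) follows.

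If phase $\sigma$ of a slow profile has $n\ge2$ domains, then $n\ge N/2$. By \eqref{s:lever}, the shortest of them has length at most $\phi_\sigma\ell/2+O(1)$. Thus
\begin{equation}
a_\sigma\ge C^{-1}e^{-\Gamma\ell}-C\varepsilon\qquad\text{if phase $\sigma$ has at least two domains.}
\label{s:amin}
\end{equation}
A slow profile with $F\ge F_*$ has $N\ge2$, so \eqref{s:amin} and Lemma~\ref{l:unst} prove (ii) for it. For fast profiles (ii) is immediate.

Part (iii) rests on the following comparison. We say that two slow profiles have the same \emph{type} if they have the same $N$ and $\sigma_0$.

\begin{lemma}\label{l:two}
Slow profiles $\rho,\hat\rho$ of the same type satisfy $|F-\hat F|\lesssim\ell^6e^{\Gamma\ell}\max(\D,\hat\D)$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the larger of the two error parameters, and let $A=\max_\sigma|a_\sigma-\hat a_\sigma|$. Then $|\nu-\hat\nu|\lesssim A$. By \eqref{s:red} and \eqref{s:h},
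\begin{equation}
h_j(d_j,\nu)-h_j(\hat d_j,\nu)=a_{\sigma_j}-\hat a_{\sigma_j}+O(\varepsilon+\ell^{-2}A).
\label{s:dh}
\end{equation}
Next, subtract the two relations $\partial_\nu\Phi=O(\varepsilon)$, using \eqref{s:mass}. Since $|\partial_\nu h|\lesssim\ell|\partial_dh|$, each integral of $\partial_\nu h_j$ between $d_j$ and $\hat d_j$ is $O(\ell(A+\varepsilon))$. The change in $\nu$ contributes $O(\ell A)$ in total. Hence
\begin{equation}
|\ell_\sigma-\hat\ell_\sigma|\lesssim\ell^2(A+\varepsilon).
\label{s:dl}
\end{equation}

Suppose that $A$ exceeds a large multiple of $\varepsilon$, and consider the phase in which the maximum is attained. Since $0<-\partial_dh\lesssim\ell^{-3}$, \eqref{s:dh} shows that all differences $d_j-\hat d_j$ in this phase have the same sign and modulus $\gtrsim\ell^3A$. This contradicts \eqref{s:dl}. Therefore $A\lesssim\varepsilon$.

Now change first $\hat\nu$ to $\nu$, and then $\hat{\mathbf d}$ to $\mathbf d$, in \eqref{s:Phi}. The first step costs $O(\ell\varepsilon^2)$, by \eqref{s:red} and \eqref{s:mass}. In the second we subtract $p\sum_j(d_j-\hat d_j)=0$ and obtain
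\begin{equation}
F-\hat F=\sum_j\int_{\hat d_j}^{d_j}\big[h_j(s,\nu)-a_{\sigma_j}\big]\ud s+O(\ell\varepsilon^2).
\label{s:dF}
\end{equation}
Each integrand is $O(\varepsilon)$ at both endpoints, and therefore throughout, because $h_j$ is monotone.

We claim that $|d_j-\hat d_j|\lesssim\ell^2e^{\Gamma\ell}\varepsilon$. This is trivial unless $\varepsilon$ is a small multiple of $e^{-\Gamma\ell}$. In that case it follows from \eqref{s:dl} for a phase with one domain. For a phase with several domains, \eqref{s:amin} gives $|\partial_dh_j|\gtrsim e^{-\Gamma\ell}$ between $d_j$ and $\hat d_j$, and the claim follows from \eqref{s:dh}. Summing over at most $\ell$ domains gives $|F-\hat F|\lesssim\ell^3e^{\Gamma\ell}\varepsilon^2$.
\end{proof}

For each type that occurs, take a sequence of slow profiles along which $\D$ tends to its infimum within the type and $F$ converges. Let $\mathcal C$ consist of these $O(\ell)$ limits and of $0$. Lemma~\ref{l:two} gives \eqref{eq:Loj} for slow profiles. If $\D>\ell^{-10}$, then \eqref{eq:Loj} follows from $F\lesssim\ell$. Fast profiles satisfy the other alternative in (iii). \qed

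\subsection*{S5. Upper bound on the polarization time}

Equation~\eqref{eq:model} is semilinear parabolic with bounded drift. By standard theory its solution is global, and between kicks it is smooth with $0<\rho<1$. Since $|mc'|\lesssim1$, Duhamel's formula for the Neumann heat semigroup bounds $\rho$ in $C^{1/2}$ for $t\ge1$, uniformly in $\ell$. A difference $w$ of two such profiles with maximum modulus $M$ exceeds $M/2$ in modulus on an interval of length $\gtrsim M^2$. Hence
\begin{equation}
\|w\|_\infty\lesssim\|\tilde w\|_2^{1/4}.
\label{s:interp}
\end{equation}
Let $F^\flat(t)=F(0)-\int_0^t\D$, which is nonincreasing. The flux is $-m\mu'$, and $f$ is H\"older continuous with exponent $\frac12$, so
\begin{equation}
\|\tilde\rho(t)-\tilde\rho(s)\|_2\lesssim\int_s^t\sqrt\D+\ell^{3/2}\delta\,(t-s+1),\qquad |F(t)-F^\flat(t)|\lesssim\ell\sqrt\delta\;t .
\label{s:move}
\end{equation}

Put $L=|\ln\delta|$. For $\ell^{-4}e^{-\Gamma\ell}\le\lambda\le1$, define $T=\lceil2L/\lambda\rceil$ and $\zeta=T^{-30}$. If $L\ge C\ell$ with $C$ large, then $T\ge\ell$ and $\zeta\ge\delta^{1/8}$.

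\begin{lemma}\label{l:esc}
Suppose that $\D\le\zeta$ and $\Lambda\ge\lambda$ at a time $s\in(k-1,k)$, with $k\ge2$. Then, given the past, $\int_s^{k+T}\D\ge\zeta$ with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Let $\rho_*=\rho(s)$. We evaluate $H$, $\Lambda$, $\|\cdot\|_m$ and the associated scalar product at $\rho_*$. Since $\int w\,K*w\le\|\tilde w\|_2^2$,
\begin{equation}
\|w\|_2^2\lesssim Y[w]+\|w\|_m^2,\qquad Y[w]:=H[w]+\Lambda\|w\|_m^2\ge0 .
\label{s:garding}
\end{equation}
By compactness the supremum $\Lambda$ is attained at some $w_*$ with $\|w_*\|_m=1$ and $\|w_*\|_2\lesssim1$. The function $\tilde w_*/m_*$ vanishes at the walls and has $L^2$ and $H^1$ norms of order one. A fixed fraction of its $L^2$ norm is thus carried by the first $O(\ell)$ sine modes. Consequently, for some $n\lesssim\ell$, the normalized overlap of $\cos(n\pi x/\ell)$ with $w_*$ has modulus $\gtrsim\ell^{-1/2}$.

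Fix all random variables except $\xi_{k,n}$. Suppose that two of its values, at least $1$ apart, give solutions $\rho_1,\rho_2$ that both have $\int_s^{k+T}\D<\zeta$. By \eqref{s:move} and \eqref{s:interp}, both stay within $O(T^{-7/2})$ of $\rho_*$ in the maximum norm. No kick is then skipped, so all later kicks cancel in $w=\rho_1-\rho_2$. Using $\rho_*'=m_*(c_*'+\mu_*')$, we find
\begin{gather*}
\partial_t\tilde w=m_*\,(w/m_*-K*w)'+\mathcal N,\\
\mathcal N=[m_*-m(\rho_1)]\,(K*w)'+2\alpha\big[(1-2\rho_*)(c_*'+\mu_*')-(1-\rho_1-\rho_2)\,c_2'\big]w .
\end{gather*}
Here $\|\mathcal N\|_1\lesssim\sqrt\ell\,T^{-7/2}\|w\|_2$. For any $y$ of zero mean we have $\|\tilde y\|_\infty\le\sqrt\ell\|y\|_2$, and so
\[
\langle\partial_tw,y\rangle_m=-H(w,y)+O\big(T^{-5/2}\|w\|_2\|y\|_2\big).
\]

Take $y=e^{-\Lambda(t-k)}w$. By \eqref{s:garding}, $\frac{\ud}{\ud t}\|y\|_m^2+Y[y]\lesssim T^{-5/2}\|y\|_m^2$. It follows that $\int_k^{k+T}\|y\|_2\,\ud t\lesssim T\|y(k)\|_m$. Testing instead with the eigenfunction $w_*$ shows that $\langle y,w_*\rangle_m$ changes by $O(T^{-3/2}\|y(k)\|_m)$, which is much less than its initial value. Since $\|w(k)\|_m\gtrsim\delta\ell^{-3}$, we get
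\[
\|w(k+T)\|_m\gtrsim\ell^{-4}\delta\,e^{\lambda T}\ge\ell^{-4}/\delta .
\]
This contradicts $\|w\|_m\lesssim\ell^{3/2}$. The values of $\xi_{k,n}$ with $\int\D<\zeta$ therefore lie in an interval of length $1$, which has probability at most $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(a)]
Let $(T_1,\zeta_1)$ and $(T_2,\zeta_2)$ correspond to $\lambda=\ell^{-4}e^{-\Gamma\ell}$ and $\lambda=\ell^{-7}$. Then $T_1\le L^Ce^{\Gamma\ell}$, while $T_2$ and $1/\zeta_2$ are at most $L^C$. Stop the process when $F<F_*$ or $t=\delta^{-1/4}$. Until then $|F-F^\flat|\le\zeta_1/4$ by \eqref{s:move}. Starting at $t=1$, divide time into consecutive blocks according to the value of $X=\dist(F^\flat,\mathcal C)$ at the start of each block.

If $X\le\zeta_1$, the block lasts $T_1+1$. Either its first time unit dissipates $\zeta_1$, or $\D<\zeta_1\le e^{-3\Gamma\ell}$ at some instant of that unit. In the latter case Proposition~\ref{prop}(ii) allows us to use Lemma~\ref{l:esc}. So with conditional probability at least $\frac12$, $F^\flat$ drops by $\zeta_1$ or the process stops.

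If $X>\zeta_1$, the block lasts $T_2+1$. Put $G=X\zeta_2\,\ell^{-13}e^{-\Gamma\ell}$, which is less than $\min(X/4,\zeta_2)$. If the first time unit dissipates less than $G$, it contains an instant with $\D<G$ and $\dist(F,\mathcal C)\ge X/2$. This violates \eqref{eq:Loj}, so $\Lambda\ge\ell^{-7}$ and Lemma~\ref{l:esc} applies. So with conditional probability at least $\frac12$, $F^\flat$ drops by $G$ or the process stops.

The range of $F^\flat$ is covered by $O(\ell)$ intervals of length $2\zeta_1$ centered on $\mathcal C$, and by $O(\ell L)$ dyadic intervals, each no longer than its distance from $\mathcal C$. Since $F^\flat$ is monotone, it visits each interval at most once. The mean number of blocks that start in one interval is $O(1)$ for the first kind and $O(\ell^{13}e^{\Gamma\ell}/\zeta_2)$ for the second. The mean stopping time is thus at most an integer $T_0\le L^Ce^{\Gamma\ell}$, and $2T_0<\delta^{-1/4}$. By Markov's inequality, $F<F_*$ occurs within time $2T_0$ with probability at least $\frac12$. This holds for every initial profile, so the probability that it has not occurred by time $2kT_0$ is at most $2^{-k}$.

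Once $F<F_*$, a kick can raise $F$ only to $F_*+O(\ell\sqrt\delta)$. By Proposition~\ref{prop}(i), $F$ falls below $F_*$ again before the next kick. By Lemma~\ref{l:low} the solution stays polarized forever.
\end{proof}

\subsection*{S6. Symmetric saddles and the lower bound}

To construct $S_\sigma$, take phases $(\sigma,-\sigma,\sigma)$ and lengths $(d_0,\ell-2d_0,d_0)$, with $d_0$ in a bounded range around $\phi_\sigma\ell/2$. The equation $U_\sigma+h_0=U_{-\sigma}+h_1$ determines an exponentially small $\nu$, continuous in $d_0$. It makes the slopes of the pieces match, so $V$ solves $V''=U'(V)$ on the whole interval. By \eqref{s:mass}, $\partial_\nu\Phi=-\sigma\Delta(2d_0-\phi_\sigma\ell)+O(1)$, which vanishes for some $d_0=\phi_\sigma\ell/2+O(1)$. Then $S_\sigma=R(V)$ has mean $\rho_0$, field $c=V-\nu$ and constant $\mu=\nu$, so it is a steady state. We mark its data with hats and put $h_*=\hat a_\sigma\asymp e^{-\kappa\phi_\sigma\ell/2}$.

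\begin{proof}[Proof of Theorem~\ref{thm:time}(b)]
We use the energy method of Refs.~\cite{BK,OR}. Consider the ball $\|\tilde\rho-\tilde S_\sigma\|_2\le\eta$ with $\eta$ small and fixed. Its profiles are not polarized, since their first cosine coefficient is $o(1)$ and their second is of order one. They satisfy $\|c-\hat c\|_\infty\lesssim\eta$. We claim that those with $F\le\hat F+1$ obey
\begin{equation}
-Ch_*\le F-\hat F\le Ch_*+\ell^{10}\D .
\label{s:ball}
\end{equation}

For the left inequality, use \eqref{s:J} with $\nu=\hat\nu$. The function $v=c+\hat\nu$ takes the value $b$ within $O(\eta)$ of each interface of $S_\sigma$. Use these two points to define $\mathbf d$, $V$ and $z$. By \eqref{s:z} and \eqref{s:Phi},
\[
F-\hat F\ge C^{-1}\|z\|_{H^1}^2+\sum_{j=0}^2\int_{\hat d_j}^{d_j}\big[h_j(s,\hat\nu)-h_j(\hat d_j,\hat\nu)\big]\ud s .
\]
The terms $j=0,2$ are $O(h_*)$. The term $j=1$ is an exponentially small multiple of $(d_1-\hat d_1)^2$. By \eqref{s:mass} and \eqref{s:z}, $|d_1-\hat d_1|\lesssim\sqrt\ell\,\|z\|_{H^1}+\ell h_*$, so this term is absorbed by the others.

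The right inequality is trivial if $\D>\ell^{-10}$. Otherwise the profile is slow, because $F$ is bounded. It has the type of $S_\sigma$, with $d_j=\hat d_j+O(1)$, because $c$ is close to $\hat c$. We apply \eqref{s:dF}, where $a_\sigma=h_*+O(\varepsilon)$ and $|d_1-\hat d_1|=|\ell_\sigma-\hat\ell_\sigma|\lesssim\ell^2\varepsilon$ by \eqref{s:dl}. This gives $|F-\hat F|\lesssim h_*+\ell^2\varepsilon^2=h_*+\ell^5\D$, which proves the claim.

For $t\le1/h_*$, and while the solution is in the ball, \eqref{s:move} shows that \eqref{s:ball} also holds for $X=F^\flat-\hat F$, with a larger $C$. As long as $X\ge2Ch_*$, we have $-\dot X=\D\ge X/(2\ell^{10})$. This stage contributes $O(\ell^5|X(0)|^{1/2})$ to $\int\sqrt\D$, which is $o(1)$ for the initial profiles considered. Afterwards the total dissipation is $O(h_*)$, so the remaining contribution is $O(\sqrt{h_*t})$. By \eqref{s:move}, the solution cannot leave the ball before a time of order $1/h_*$.
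\end{proof}

\subsection*{S7. Growth rates and the polarizing range}

\begin{proof}[Proof of Theorem~\ref{thm:walls}(a)]
We work at $S_\sigma$ with functions that are odd about $\ell/2$. Write $V(x;d)$ for the left wall piece of length $d$, at fixed $\nu$. Define the odd function $\chi_0$ by $\chi_0=V'$ on the middle domain and $\chi_0=-\partial_dV$ on the left wall domain. It is continuous, because $V(d;d)=b$. It solves the linearized equation on each domain and satisfies the linearized wall condition. Hence $\chi_0$ is $Q$-orthogonal to all functions that vanish at the interfaces, and integration by parts gives
\[
Q[\chi_0]=-2V'(d;d)\,\frac{\ud}{\ud d}V'(d;d)=2\,\partial_dh_0=-[2\kappa+o(1)]\,h_* .
\]
Here we used $\frac12V'(d;d)^2=U(b)-U_\sigma-h_0$.

For odd $w$, split the minimizer in \eqref{s:HQ} as $\theta\chi_0+\chi_1$, with $\chi_1$ vanishing at the interfaces. Coercivity gives
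\[
H[w]\ge\theta^2Q[\chi_0]+C^{-1}\|w-\theta m\chi_0\|_2^2 .
\]
If $H[w]<0$, then $\|w-\theta m\chi_0\|_2\lesssim|\theta|\sqrt{h_*}$. Since also $H[m\chi_0]\le Q[\chi_0]$, we conclude that $\omega_\sigma=[2\kappa+o(1)]\,h_*/\|m\chi_0\|_m^2$.

Let $y$ be the turning point of $V$ in the left wall domain, so that $|V''(y)|\asymp\sqrt{h_*}$. The difference $\chi_0-V'\mathbf 1_{[y,\ell-y]}$ vanishes at the interfaces and solves the linearized problem with point sources of this size at $y$ and $\ell-y$. By coercivity it is $O(\sqrt{h_*})$ in $H^1$. Using $mV'=S_\sigma'$ and $m(\rho_\pm)=1-\kappa^2$, we find
\[
\|m\chi_0\|_m^2=\int_y^{\ell-y}\frac{[S_\sigma-S_\sigma(y)]^2}{m}+o(1)=[1+o(1)]\,\frac{\Delta^2(1-\phi_\sigma)\ell}{1-\kappa^2}.
\]

It remains to compute $h_*$. For $\sigma=-$, the mass constraint reads
\[
\int_0^{\ell/2}\frac{\rho_+-R(V)}{\Delta}\,\ud x=\frac{\phi_-\ell}{2}.
\]
Near the turning point, $V-q_-$ equals $s_0\cosh\kappa(x-y)$ to leading order, with $s_0=\sqrt{2h_*}/\kappa$. Evaluating the integral as in Sec.~S3, the stretch from the turning point to the value $V=u$ contributes $\kappa^{-1}\ln[2Z(u)/s_0]+o(1)$. The exponentially small $\nu$ affects only the error term. The two stretches end at $u_-+o(1)$ and $\rho_++o(1)$. Adding them gives
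\[
h_*=[1+o(1)]\,2\kappa^2Z(u_-)\,Z(\rho_+)\,e^{-\kappa\phi_-\ell/2},
\]
which proves \eqref{eq:omega} for $S_-$. The symmetry $(\rho,b)\mapsto(1-\rho,1-b)$ gives the result for $S_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}(b)]
Under \eqref{eq:window}, a steady state with $\Lambda\le0$ has $F<F_*$ by Proposition~\ref{prop}(ii), and so it is polarized.

Now let $b<\rho_-$; the case $b>\rho_+$ is symmetric. By Lemma~\ref{l:dich}, steady states with $\Lambda\le0$ have $\nu,p\to0$. Near each wall, every limit of $v$ is thus a bounded half-line solution with $v'^2=2W(v)$ and $v'(0)=v(0)-b$. Boundedness requires $b<v(0)<\rho_+$. Values in $[\rho_-,\rho_+)$ are excluded, because there $v-\sqrt{2W(v)}\ge\rho_->b$ by \eqref{s:slope}. On $(b,\rho_-)$, the equation $v-b=\sqrt{2W(v)}$ has exactly one root, and this root is simple.

For a steady state, both $v(0)$ and $v(\ell)$ solve $\frac12(v-\nu-b)^2=U(v)-p$ exactly. Both lie near this simple root, so they coincide for large $\ell$. The wall conditions then give $v'(0)=-v'(\ell)$. Uniqueness for the equation $v''=U'(v)$ yields $v(x)=v(\ell-x)$.
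\end{proof}

\end{document}
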